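\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\eo}{{\bf e}_0}
\newcommand{\E}{\mathcal{E}_\lambda}
\newcommand{\A}{\mathcal{A}^{\rm sym}}
\newcommand{\Cyl}{\mathfrak{C}}
\newcommand{\sing}{\operatorname{sing}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Coexistence of torus and split minimizers]{Torus and split minimizers for the Landau-de Gennes model: coexistence via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dipasquale, Millot, and Pisante showed that a suitable boundary condition on a nematic droplet admits both a smooth (torus) and a singular (split) minimizer of the Landau-de Gennes energy among axially symmetric unit norm configurations. We give a short proof of their theorem. The uniform interior and boundary regularity estimates of the original argument are replaced by a maximum principle near the axis, obtained from a single explicit competitor. The required boundary data are built by adding to the hedgehog a variable multiple of a constant matrix. The method also gives coexistence under deformations of the domain.
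\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the axially symmetric Landau-de Gennes model for nematic liquid crystals under the Lyuksyutov constraint, as studied by Dipasquale, Millot, and Pisante in \cite{DMP2,DMP3}. Its purpose is to give a simpler proof of their coexistence theorem \cite[Theorem~1.1]{DMP3}. We begin with the setting.

Let $\mathcal S_0$ be the space of real symmetric traceless $3\times3$ matrices with the Frobenius norm, and let $\bbS^4$ be its unit sphere. The \emph{signed biaxiality} of $Q\in\bbS^4$ is $\widetilde\beta(Q):=\sqrt6\,{\rm tr}(Q^3)\in[-1,1]$. It equals $-1$ exactly when the largest eigenvalue of $Q$ is double. For $\lambda\geq0$, the energy of $Q\in W^{1,2}(\Omega;\bbS^4)$ is
\[
\E(Q):=\int_\Omega\frac12|\nabla Q|^2+\lambda W(Q)\,dx\,,\qquad W:=\frac{1-\widetilde\beta}{3\sqrt6}\,.
\]
The domain $\Omega\subset\R^3$ is invariant under the group $\bbS^1$ of rotations about the $x_3$-axis. A map is \emph{equivariant} if $Q(Rx)=RQ(x)R^{\sf t}$ for all $R\in\bbS^1$, and we indicate this by the label ``sym''. For an equivariant datum $g:\partial\Omega\to\bbS^4$ we set
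\[
\A_g(\Omega):=\big\{Q\in W^{1,2}_{\rm sym}(\Omega;\bbS^4):Q=g\text{ on }\partial\Omega\big\}\,.
\]
A \emph{minimizer for $g$} always means a minimizer of $\E$ over this class. The model datum on the unit ball $B_1$ is the hedgehog $H(x):=\sqrt{3/2}\,(x\otimes x-\frac13{\rm Id})$. It satisfies the following hypotheses of \cite{DMP3}:
\begin{itemize}
\item[($HP_1$)] $\widetilde\beta\circ g>-1$ on $\partial\Omega$;
\item[($HP_2$)] $\overline\Omega$ is equivariantly diffeomorphic to a closed ball;
\item[($HP_3$)] a continuous unit eigenvector field $\partial\Omega\to\bbS^2$ for the largest eigenvalue of $g$ has odd degree.
\end{itemize}
Under these hypotheses, smooth minimizers are said to be of \emph{torus type} and singular ones of \emph{split type}. The names reflect the topology of the level sets of $\widetilde\beta\circ Q$, described in \cite[Theorems~1.4 \&~1.5]{DMP2}. Only the alternative between smooth and singular matters below.

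\begin{theorem}[{\cite[Theorem~1.1]{DMP3}}]\label{main}
Fix $\alpha\in(0,1)$ and $\lambda\geq0$. Let $\Gamma:[0,1]\to C^{2,\alpha}_{\rm sym}(\partial B_1;\bbS^4)$ be a continuous curve of data satisfying $(HP_1)$--$(HP_3)$. Suppose that all minimizers for $\Gamma(0)$ are of torus type and all minimizers for $\Gamma(1)$ are of split type. Then there are $0<t_1\leq t_2<1$ with the following properties.
\begin{enumerate}
\item[(i)] If $0\leq t<t_1$, all minimizers for $\Gamma(t)$ are smooth, hence of torus type.
\item[(ii)] If $t_2<t\leq1$, all minimizers for $\Gamma(t)$ are singular, hence of split type.
\item[(iii)] Each of $\Gamma(t_1)$ and $\Gamma(t_2)$ admits a torus minimizer and a split minimizer.
\end{enumerate}
Such a curve exists for every $\lambda\geq0$. In particular, torus and split minimizers coexist for some datum in $C^{2,\alpha}_{\rm sym}(\partial B_1;\bbS^4)$ satisfying $(HP_1)$--$(HP_3)$.
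\end{theorem}

Statements of this kind follow from a connectedness argument, which Hardt and Lin \cite[Section~5]{HL} used for harmonic maps into $\bbS^2$. The main difficulty is to show that singularities cannot disappear in a limit, either by cancelling in pairs or by escaping to the boundary. In \cite[Section~3]{DMP3} this rests on interior and boundary monotonicity formulas and on interior and boundary $\varepsilon$-regularity estimates, uniform in the data. That proof also uses the compactness theorem of \cite{DMP2}. It takes the curve $\Gamma$ from \cite[Theorems~1.2 \&~1.3]{DMP2}, which involve a bubbling analysis and linearly full harmonic spheres.

We replace the uniform estimates by one observation, Lemma~\ref{maxprinciple}. If a minimizer takes values in a certain spherical cap on the boundary of a thin tube around the axis, then it does so in the whole tube. To prove this, we fold the rest of $\bbS^4$ into the cap by an inversion. Near the axis, equivariance makes the gain in Dirichlet energy exceed the loss in potential energy. The tube runs from pole to pole, so the interior and the boundary are handled together. Compactness follows from the direct method, and the curve $\Gamma$ is explicit.

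The one substantial result we quote is the partial regularity theorem \cite[Theorem~1.1]{DMP2}, stated as Theorem~\ref{reg} below. It underlies the torus/split alternative itself and is also a prerequisite of the original proof. Its own proof does use monotonicity and $\varepsilon$-regularity. However, it concerns a single minimizer, and we use no estimate from it. No result proved in \cite{DMP3} is assumed.

Maximum principles obtained from length-decreasing retractions are classical, see Jost \cite{Jo}. The closest use we know of is by Dai, Wang, and Wang \cite[Section~2.4]{DWW}, who fold axially symmetric $\bbS^2$-valued maps into a polar cap. There is no potential in their problem, and their equality case is settled by analytic continuation. Here the fold contracts strictly, which absorbs the potential and settles the equality case at once. The idea of following the values of a minimizer on the axis in Proposition~\ref{closedsmooth} comes from \cite[Section~3.2]{DMP3}.

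The same method applies when the domain varies. Fix $\sigma>0$. For $h,\ell>2\sigma$, let $\Cyl^h_\ell$ be the cylinder of radius $\ell$ and height $2h$ with edges rounded at scale $\sigma$ (see Section~\ref{cylinders}). We impose the \emph{homeotropic} datum $H\circ\vec n$, where $\vec n$ is the outer unit normal. Let $\mathfrak e(\ell)$ be the infimum of the two-dimensional energy $\int\frac12|\nabla Q|^2+\lambda W(Q)$ among equivariant $\bbS^4$-valued maps on the horizontal disc of radius $\ell$ with boundary values $H(x/\ell)$.

\begin{theorem}\label{maincyl}
Let $\lambda\geq0$. Minimizers in $\Cyl^h_\ell$ for the homeotropic datum have the following properties.
\begin{enumerate}
\item[(i)] If $\ell$ is fixed and $\mathfrak e(\ell)<6\pi$, then all minimizers are singular for $h$ large.
\item[(ii)] If $h$ is fixed, then all minimizers are smooth for $\ell$ large.
\item[(iii)] Fix $h$, and suppose that all minimizers are singular for $\ell=\ell_0$. There are $\ell_2\geq\ell_1>\ell_0$ such that all minimizers are singular for $\ell\in[\ell_0,\ell_1)$, all are smooth for $\ell>\ell_2$, and both types occur for $\ell\in\{\ell_1,\ell_2\}$.
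\end{enumerate}
\end{theorem}

Claim (iii) contains \cite[Theorem~1.5]{DMP3}. Claims (i) and (ii) are the singularity and smoothness assertions of \cite[Theorems~1.3 \&~1.4]{DMP3}, where the condition $\mathfrak e(\ell)<6\pi$ is written $\lambda\ell^2<\lambda_*$. We do not reprove the finer asymptotics in those two theorems, nor the description of planar minimizers in \cite[Theorem~1.2]{DMP3}. The proof of Theorem~\ref{main} is complete at the end of Section~\ref{coexistence}.

\section{Equivariant configurations, partial regularity, and compactness}

\subsection{Equivariant $Q$-tensor fields}

We write $x=(z,x_3)\in\C\times\R$ with $z=re^{i\phi}$, and $N(y):=y/|y|$. As in \cite{DMP2}, we identify $\mathcal S_0$ isometrically with $\R\oplus\C\oplus\C$ through
\[
u_0=\sqrt{3/2}\,Q_{33}\,,\qquad u_1=\sqrt2\,(Q_{13}+iQ_{23})\,,\qquad u_2=\frac{Q_{11}-Q_{22}+2iQ_{12}}{\sqrt2}\,.
\]
We set $u':=(u_1,u_2)$ and $\eo:=(1,0,0)=H(e_3)$. The rotation of angle $\theta$ multiplies $u_k$ by $e^{ik\theta}$, so its only common fixed points in $\bbS^4$, as $\theta$ varies, are $\pm\eo$. Expanding $\widetilde\beta=3\sqrt6\det Q$ gives
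\begin{equation}\label{beta}
\widetilde\beta(u)=u_0^3+u_0\Big(\frac32|u_1|^2-3|u_2|^2\Big)+\frac{3\sqrt3}{2}\,{\rm Re}(u_1^2\overline{u_2})\,.
\end{equation}
An equivariant map satisfies $|\partial_\phi u|^2=|u_1|^2+4|u_2|^2$, and therefore
\begin{equation}\label{angular}
|u'|\leq r|\nabla u|\,.
\end{equation}

From now on, domains are bounded, convex, axisymmetric, and of class $C^3$, and boundary data are equivariant and of class $C^{1,1}$. The \emph{poles} are the two points of $\partial\Omega$ on the axis. Since $\widetilde\beta(-\eo)=-1$, a datum satisfying ($HP_1$) equals $\eo$ at both poles. We write
\[
\Omega^\rho:=\Omega\cap\{r<\rho\}\,.
\]

\subsection{Partial regularity}

The class $\A_g(\Omega)$ contains the $0$-homogeneous extension of $g$ from an interior point of the axis. Hence minimizers exist by the direct method. We need the following part of \cite[Theorem~1.1]{DMP2}.

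\begin{theorem}[\cite{DMP2}]\label{reg}
Every minimizer $u$ is analytic in $\Omega\setminus\sing(u)$ and of class $C^1$ in $\overline\Omega\setminus\sing(u)$, where $\sing(u)$ is a finite subset of $\Omega\cap\{r=0\}$. For each $p\in\sing(u)$, the maps $x\mapsto u(p+\delta x)$ converge uniformly on $\partial B_1$, as $\delta\to0$, to $\pm(x_3,e^{i\theta}z,0)$ for some sign and some $\theta\in\R$.
\end{theorem}

Thus, along the axis, $u$ is locally constant away from $\sing(u)$, with values $\pm\eo$, and it changes sign at each singular point. We only use the two resulting facts.
\begin{itemize}
\item[(a)] A singular minimizer equals $-\eo$ on some segment of the axis free of singular points.
\item[(b)] A smooth minimizer which equals $\eo$ at the poles equals $\eo$ along the axis.
\end{itemize}

\subsection{Compactness}

\begin{lemma}\label{compact}
Let $v$ be a minimizer for $g$. Suppose that $u^n\in W^{1,2}_{\rm sym}(\Omega;\bbS^4)$ have traces $g_n\to g$ in $L^2(\partial\Omega)$, and that $\limsup_n\E(u^n)\leq\E(v)$. Then a subsequence converges strongly in $W^{1,2}(\Omega)$ to a minimizer for $g$.

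In particular, this holds if each $u^n$ is a minimizer for $g_n$ and there are $v^n\in\A_{g_n}(\Omega)$ with $v^n\to v$ strongly in $W^{1,2}(\Omega)$.
\end{lemma}

\begin{proof}
A subsequence converges weakly and a.e.\ to some $u\in\A_g(\Omega)$, and
\[
\E(u)\leq\liminf_n\E(u^n)\leq\limsup_n\E(u^n)\leq\E(v)\leq\E(u)\,.
\]
So $u$ is a minimizer and the energies converge. The potential terms converge by dominated convergence. Hence the Dirichlet integrals converge too, and $u^n\to u$ strongly. For the last assertion, note that $g_n\to g$ by continuity of the trace, and $\E(u^n)\leq\E(v^n)\to\E(v)$.
\end{proof}

\section{Smooth and singular minimizers in a droplet}\label{coexistence}

\subsection{A maximum principle near the axis}

\begin{lemma}\label{maxprinciple}
Let $u$ be a minimizer in $\Omega$, and let $4\lambda\rho^2\leq1$. If $u_0\geq\frac12$ on $\partial\Omega^\rho$, then $u_0\geq\frac12$ in $\Omega^\rho$. In particular, $u$ is smooth.
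\end{lemma}

\begin{proof}
Let $p:=2\eo$, so that $|y-p|^2=5-4y_0$ for $y\in\bbS^4$. The inversion
\[
y\mapsto p+3\,\frac{y-p}{|y-p|^2}
\]
maps $\bbS^4$ onto itself, commutes with the $\bbS^1$-action, and fixes the points of $\bbS^4$ with $y_0=\frac12$. Its differential is $3/|y-p|^2$ times an isometry. We apply it where $u_0<\frac12$. That is, in $\Omega^\rho$ we define
\[
v:=p+k(u-p)\,,\qquad k:=\min\Big\{1,\frac{3}{5-4u_0}\Big\}\in\Big[\frac13,1\Big]\,.
\]
Then $v$ is a Lipschitz function of $u$, and $v=u$ on $\partial\Omega^\rho$. Setting $v:=u$ in the rest of $\Omega$ gives an admissible competitor. Almost everywhere in $\Omega^\rho$ we have $|\nabla v|=k|\nabla u|$, so that
\begin{equation}\label{gain}
\frac12|\nabla u|^2-\frac12|\nabla v|^2=\frac{1+k}{2}(1-k)|\nabla u|^2\geq\frac23(1-k)|\nabla u|^2\,.
\end{equation}

To estimate the potential, observe that $v'=ku'$ and $0\leq v_0-u_0=(1-k)(2-u_0)\leq3(1-k)$. Hence
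\[
u_0^3-v_0^3\leq0\,,\qquad|u_0-k^2v_0|\leq5(1-k)\,,\qquad1-k^3\leq3(1-k)\,.
\]
In \eqref{beta}, the expression in large parentheses is at most $3|u'|^2$ in absolute value, and the last term is at most $|u'|^3\leq|u'|^2$ in absolute value. Therefore $\widetilde\beta(u)-\widetilde\beta(v)\leq(15+3)(1-k)|u'|^2$. By \eqref{angular},
\begin{equation}\label{loss}
\lambda W(v)-\lambda W(u)\leq\sqrt6\,\lambda\rho^2(1-k)|\nabla u|^2\leq\frac{\sqrt6}{4}(1-k)|\nabla u|^2\,.
\end{equation}

Combining \eqref{gain} and \eqref{loss} with the minimality of $u$, we obtain
\[
0\geq\E(u)-\E(v)\geq\Big(\frac23-\frac{\sqrt6}{4}\Big)\int_{\Omega^\rho}(1-k)|\nabla u|^2\,dx\,.
\]
Since $\frac23>\frac{\sqrt6}{4}$, the gradient of $u$ vanishes a.e.\ on $\Omega^\rho\cap\{u_0<\frac12\}$. The function $(\frac12-u_0)^+\in W^{1,2}_0(\Omega^\rho)$ thus has zero gradient, so it is zero. Smoothness follows from (a).
\end{proof}

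\subsection{Persistence of smoothness and of singularities}\label{persistence}

In this subsection, $u^n$ is a minimizer in $\Omega_n$ for a datum $g_n$ equal to $\eo$ at the poles, and $u$ is a minimizer in $\Omega$ for a datum $g$. We assume that, for some $R>0$,
\[
\Omega_n^R=\Omega^R\ \text{ for all $n$}\,,\qquad u^n\to u\ \text{ strongly in }W^{1,2}(\Omega^R)\,.
\]
For Theorem~\ref{main}, all the domains are $B_1$.

\begin{proposition}\label{closedsmooth}
If every $u^n$ is smooth, then $u$ is smooth and $g=\eo$ at the poles.
\end{proposition}

\begin{proof}
Since $\partial_ru^n$ is orthogonal to $u^n$, we have $\partial_ru^n_0=\partial_ru^n\cdot(\eo-u^n_0u^n)$. The second factor has norm $|(u^n)'|$, so \eqref{angular} gives $|\partial_ru^n_0|\leq r|\nabla u^n|^2$. Moreover, $u^n_0=1$ on the axis by (b).

Suppose that $u=-\eo$ on a compact segment $J$ of the axis in $\Omega\setminus\sing(u)$, of length $|J|>0$. For small $\rho$, let $Z_\rho\subset\Omega^R$ be the cylinder of radius $\rho$ with axis $J$. Integrating along horizontal radii yields
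\[
1-u^n_0(x)\leq\int_0^\rho|\nabla u^n(s,0,x_3)|^2\,s\,ds\qquad\text{for }x\in Z_\rho\,,
\]
and consequently
\[
\frac1{\pi\rho^2}\int_{Z_\rho}(1-u^n_0)\,dx\leq\frac1{2\pi}\int_{Z_\rho}|\nabla u^n|^2\,dx\,.
\]
By strong convergence, $u$ satisfies the same inequality. Letting $\rho\to0$ gives $2|J|\leq0$, which is absurd. So $u$ is smooth by (a). It equals $\eo$ on the axis, and at the poles by continuity.
\end{proof}

\begin{proposition}\label{closedsing}
If every $u^n$ is singular and $g_n\to g$ uniformly on $\partial\Omega\cap\{r<R\}$, then $u$ is singular.
\end{proposition}

\begin{proof}
Suppose that $u$ is smooth. Since $g=\eo$ at the poles, (b) and continuity provide a small $\rho_0<R$ such that $4\lambda\rho_0^2\leq1$ and $u_0\geq\frac34$ on $\overline{\Omega^{\rho_0}}$.

By Fubini's theorem, there are a subsequence and a radius $\rho\in(0,\rho_0)$ such that $u^n\to u$ in $W^{1,2}$ of the vertical segment $\Omega\cap\{x_1=\rho,\ x_2=0\}$. The convergence is then uniform on this segment, and by equivariance on $\Omega\cap\{r=\rho\}$. On the rest of $\partial\Omega^\rho$ it is uniform by assumption. Hence $u^n_0\geq\frac12$ on $\partial\Omega^\rho$ for large $n$. Lemma~\ref{maxprinciple} shows that $u^n$ is smooth, a contradiction.
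\end{proof}

\subsection{Coexistence along a curve of data}

\begin{proof}[Proof of Theorem~\ref{main}, claims (i)--(iii)]
Let $T$ be the set of $t\in[0,1]$ such that $\Gamma(t)$ admits a smooth minimizer, and $S$ the set of those such that it admits a singular one. We claim that both sets are closed.

Let $s_n\to t$, let $u^n$ be a minimizer for $\Gamma(s_n)$, and let $v$ be a minimizer for $\Gamma(t)$. The equivariant maps
\[
d_n(x):=|x|\,\big(\Gamma(s_n)-\Gamma(t)\big)(x/|x|)
\]
tend to $0$ in $W^{1,\infty}(B_1)$. So $v^n:=N(v+d_n)$ belongs to $\A_{\Gamma(s_n)}(B_1)$ for large $n$, and $v^n\to v$ strongly. By Lemma~\ref{compact}, a subsequence of $\{u^n\}$ converges strongly to a minimizer for $\Gamma(t)$. The limit is smooth if all $u^n$ are smooth, by Proposition~\ref{closedsmooth}. It is singular if all $u^n$ are singular, by Proposition~\ref{closedsing}. This proves the claim.

We have $T\cup S=[0,1]$, $0\notin S$, and $1\notin T$. Set $t_1:=\min S>0$ and $t_2:=\max T<1$. Then (i) and (ii) hold. Since $[0,t_1)\subset T$ and $(t_2,1]\subset S$, closedness gives $t_1\in T$ and $t_2\in S$. This is (iii), and it also shows that $t_1\leq t_2$.
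\end{proof}

\subsection{Explicit torus and split data}

It remains to construct $\Gamma$. On $\partial B_1$ we have $H=a_H\eo+P$, where
\[
a_H(x):=\frac{3x_3^2-1}{2}\,,\qquad P(x):=\Big(0,\sqrt3\,x_3z,\frac{\sqrt3}{2}z^2\Big)\,.
\]
We keep $P$ and change the coefficient of $\eo$. Let $\mathcal K$ be the set of smooth $\bbS^1$-invariant functions $a:\partial B_1\to\R$ with $a>0$ at the poles and $a<\frac12$ on the equator. It is convex and contains $a_H$. For $a\in\mathcal K$, define
\[
g_a:=N(a\,\eo+P)\,.
\]

\begin{lemma}\label{admissible}
For $a\in\mathcal K$, the datum $g_a$ is smooth and satisfies $(HP_1)$--$(HP_3)$.
\end{lemma}

\begin{proof}
Let $\tau:=a-a_H$. The matrix $a\,\eo+P=H+\tau\eo$ is a positive multiple of the traceless part of $M:=x\otimes x+\tau\,e_3\otimes e_3$. We check that the largest eigenvalue of $M$ is simple.

At the poles, $M=a\,e_3\otimes e_3$ with $a>0$. Elsewhere, $M$ annihilates the azimuthal direction and acts on the meridian plane as
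\[
\begin{pmatrix}r^2&rx_3\\rx_3&x_3^2+\tau\end{pmatrix}.
\]
The largest eigenvalue of this block is at least $r^2>0$. It is double only if $x_3=0$ and $\tau=1$, which would mean $a=\frac12$ on the equator. Hence $a\,\eo+P$ never vanishes, and ($HP_1$) holds.

The segment from $a$ to $a_H$ stays in $\mathcal K$. So the eigenvector field of $g_a$ is homotopic to that of $H$, which is $\pm x$ and has odd degree.
\end{proof}

As in \cite[Theorems~1.2 \&~1.3]{DMP2}, we obtain smooth minimizers by concentrating the datum at the equator, and singular ones by letting it degenerate at a pole. The family $g_a$ makes both limits elementary. (Matrices of the form $M$ also appear in \cite[Section~1.3]{DSZ}, in an explicit extension of $H$ to the ball.)

\begin{proposition}\label{endpoints}
For every $\lambda\geq0$ there are $a^+,a^-\in\mathcal K$ such that all minimizers for $g_{a^+}$ are smooth and all minimizers for $g_{a^-}$ are singular.
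\end{proposition}

\begin{proof}
\emph{Step 1: smooth minimizers.} A point has zero capacity in the plane. So there are smooth functions $\eta_n(r,x_3)\in[0,1]$, supported in the disc of radius $\frac14$ about $(1,0)$, with $\eta_n(1,0)=1$ and $\eta_n\to0$ in $W^{1,2}(\R^2)$. For $n\geq2$, define on $\overline B_1$
\[
\chi_n:=\tfrac1n+\big(1-\tfrac1n\big)\eta_n\,,\qquad U_n:=(1-\chi_n)\eo+\chi_nP\,.
\]
Where $r\leq\frac12$ we have $\chi_n=\frac1n$, and where $r>\frac12$ we have $|P|\geq\frac{\sqrt3}{8}$. Since $P\perp\eo$, it follows that $|U_n|$ is bounded below by a positive constant independent of $n$. Thus $v^n:=N(U_n)\to\eo$ strongly in $W^{1,2}(B_1)$, and uniformly on $\{r\leq\frac12\}$. The trace of $v^n$ is $g_{a_n}$ with $a_n:=1/\chi_n-1$. This function is positive at the poles and zero on the equator, so $a_n\in\mathcal K$.

Suppose that every $g_{a_n}$ has a singular minimizer. By Lemma~\ref{compact}, a subsequence of these converges strongly to a minimizer for the constant datum $\eo$. That minimizer has zero energy, so it is the constant $\eo$. This contradicts Proposition~\ref{closedsing} with $R=\frac12$. Hence we may take $a^+=a_n$ for some $n$.

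\smallskip
\emph{Step 2: singular minimizers.} Write the points of the shell $B_2\setminus\overline B_1$ as $(1+t)\omega$ with $0<t<1$ and $\omega\in\partial B_1$. Denoting by $r$ the distance from $\omega$ to the axis, set
\[
U\big((1+t)\omega\big):=(t^2-r^2)\,\eo+tP(\omega)\,.
\]
Since $\frac34r^2\leq|P(\omega)|^2\leq3r^2$, we have
\[
|U|^2\geq(t^2-r^2)^2+\tfrac34t^2r^2\geq\tfrac3{16}(t^2+r^2)^2\,,\qquad|\nabla U|\leq C(t+r)\,.
\]
Therefore $|\nabla N(U)|^2\leq C/(t^2+r^2)$, which is integrable on the three-dimensional shell. So $N(U)$ is an equivariant $W^{1,2}$ map on the shell, and its trace on $\partial B_1$ is $-\eo$.

Let $v$ be a minimizer in $B_1$ for the constant datum $-\eo$, and extend it to $B_2$ by $N(U)$. The dilations $v^t(x):=v((1+t)x)$ converge to $v$ strongly in $W^{1,2}(B_1)$ as $t\to0$. The trace of $v^t$ is $g_{b_t}$ with $b_t:=t-r^2/t$. This function is positive at the poles and negative on the equator, so $b_t\in\mathcal K$.

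Suppose that every $g_{b_t}$ has a smooth minimizer. By Lemma~\ref{compact}, along some sequence $t\to0$ these converge strongly to a minimizer for the datum $-\eo$. By Proposition~\ref{closedsmooth}, this datum must equal $\eo$ at the poles, which is false. Hence we may take $a^-=b_t$ for some $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} completed]
The curve $\Gamma(t):=g_{(1-t)a^++ta^-}$ is continuous in $C^{2,\alpha}$. By Lemma~\ref{admissible} and Proposition~\ref{endpoints}, it satisfies all the hypotheses of the theorem. By (iii), the datum $\Gamma(t_1)$ admits minimizers of both types.
\end{proof}

\section{Smooth and singular minimizers in cylinders}\label{cylinders}

We now prove Theorem~\ref{maincyl}. Following \cite[Section~2.1]{DMP3}, $\Cyl^h_\ell$ is obtained by rotating about the axis the union of all translates of $\{x_1^4+x_3^4<\sigma^4\}$ contained in the rectangle $(-\ell,\ell)\times(-h,h)$. It is convex and of class $C^3$. The homeotropic datum is of class $C^2$. It equals $\eo$ on the flat faces $\{r\leq\ell-\sigma,\ |x_3|=h\}$, and $(-\frac12,0,\frac{\sqrt3}{2}e^{2i\phi})$ on the lateral part $\{r=\ell,\ |x_3|\leq h-\sigma\}$.

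The comparison maps and changes of variables below are those of \cite[Sections~5 \&~6]{DMP3}, up to minor modifications. A calibration of Bogomolny type replaces the classification of planar harmonic maps used there, and Lemma~\ref{maxprinciple} again replaces the uniform regularity estimates.

\subsection{Long cylinders}

\begin{proof}[Proof of Theorem~\ref{maincyl} (i)]
For $y\in\bbS^4$, set $b:=1+2y_0$ and $\Psi(y):=(b^2+3|y_1|^2)^{1/2}$. This is a Lipschitz function. Where $\Psi\neq0$, its tangential gradient satisfies
\[
|\nabla_{\rm tan}\Psi|^2=\frac{4b^2+9|y_1|^2-(\Psi^2-b)^2}{\Psi^2}=3+2b-\Psi^2=|y_1|^2+4|y_2|^2\,.
\]
Hence every smooth equivariant map $u$ satisfies $|\partial_r(\Psi\circ u)|\leq|\partial_ru|\,|\partial_\phi u|$ for a.e.\ $r$.

Let $u$ be a smooth minimizer. Then $\Psi(u)=3$ on the axis by (b), and $\Psi(u)=0$ on the lateral part of the boundary. On each horizontal section $D$ at height $|x_3|<h-\sigma$, we obtain
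\[
\int_D\frac12|\nabla u|^2\geq2\pi\int_0^\ell|\partial_ru|\,|\partial_\phi u|\,dr\geq6\pi\,.
\]
So $\E(u)\geq12\pi(h-\sigma)$.

On the other hand, fix an admissible planar map $w$ with energy $e<6\pi$, and use it on every section with $|x_3|\leq h-\sigma$. Each of the two remaining pieces is a translate of a fixed convex domain, and its boundary values are of class $W^{1,2}$ and independent of $h$. Extend them $0$-homogeneously from an interior point of the axis. This competitor has energy $2e(h-\sigma)+C$, with $C$ independent of $h$. For large $h$ this is less than $12\pi(h-\sigma)$, so no minimizer is smooth.
\end{proof}

\subsection{Large cylinders}

\begin{proof}[Proof of Theorem~\ref{maincyl} (ii)]
Let $u$ be a minimizer in $\Cyl^h_\ell$, and let $F(s)$ be its energy in $\{r<s\}$. The constants below depend only on $h$, $\sigma$, and $\lambda$.

\smallskip
\emph{Step 1: linear growth.} The meridian section of $\Cyl^h_\ell\cap\{r>\ell-\sigma\}$ is a translate of a fixed convex planar domain. On its boundary, prescribe $\eo$ on the inner side and the homeotropic datum elsewhere. Since $\bbS^4$ is simply connected, these values have a Lipschitz $\bbS^4$-valued extension, which we choose independent of $\ell$ up to translation. Extend it equivariantly, and by $\eo$ for $r<\ell-\sigma$. This competitor gives $\E(u)\leq C\ell$.

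\smallskip
\emph{Step 2: a differential inequality.} Let $2\leq s\leq\ell-\sigma$ and $m:=\max_{\{r=s\}}|u-\eo|$. Since $u=\eo$ on the flat faces,
\[
m^2\leq2h\int_{-h}^h|\partial_3u(s,0,x_3)|^2\,dx_3\leq\frac{2h}{\pi s}F'(s)\,.
\]
Set $\delta:=\pi/(8h)$. If $F'(s)\leq\delta s$, then $m\leq\frac12$, and in $\{r<s\}$ we may compare $u$ with
\[
N\Big(\eo+(r-s+1)^+\big(u(se^{i\phi},x_3)-\eo\big)\Big)\,.
\]
The potential satisfies $W(y)\leq C|y-\eo|^2$ on $\bbS^4$, because it is smooth and attains its minimum $0$ at $\eo$. So the energy density of the competitor is at most $C(m^2+|\partial_3u(s,0,x_3)|^2)$, and it vanishes for $r<s-1$. Thus $F(s)\leq C_0F'(s)$. In all cases,
\[
F'(s)\geq\min\{F(s)/C_0,\ \delta s\}\,.
\]

\smallskip
\emph{Step 3: conclusion.} Let $R:=\max\{2,2C_0\}$. For $s\geq R$, Step 2 gives $sF'(s)\geq2F(s)$ whenever $F(s)\leq\delta s^2/2$. Therefore $\min\{F(s)/s^2,\delta/2\}$ is nondecreasing on $[R,\ell-\sigma]$. By Step 1, its value at $s=\ell-\sigma$ is $O(1/\ell)$. So $F(R)=O(1/\ell)$.

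By Poincar\'e's inequality, any sequence of minimizers with $\ell\to\infty$ converges strongly to $\eo$ in $W^{1,2}(\{r<R,\ |x_3|<h\})$. The limit is the smooth minimizer for the constant datum $\eo$ in any fixed cylinder of radius larger than $R+2\sigma$. By Proposition~\ref{closedsing}, no such sequence consists of singular minimizers.
\end{proof}

\subsection{Intermediate cylinders}

\begin{proof}[Proof of Theorem~\ref{maincyl} (iii)]
Let $T$ and $S$ be the sets of $\ell\geq\ell_0$ for which there is a smooth, respectively a singular, minimizer. To see that they are closed, let $s_n\to\ell$ and let $u^n$ be a minimizer in $\Cyl^h_{s_n}$. Fix a smooth function $\eta$ equal to $0$ on $[0,\sigma/2]$ and to $1$ on $[\sigma,\infty)$. For large $n$,
\[
\Phi_n(re^{i\phi},x_3):=\big((r+(s_n-\ell)\eta(r))e^{i\phi},x_3\big)
\]
is an equivariant diffeomorphism from $\Cyl^h_\ell$ onto $\Cyl^h_{s_n}$. It pulls back one homeotropic datum to the other, and $\Phi_n\to{\rm id}$ in $C^1$. So composition with $\Phi_n$ is a bijection between the admissible classes, and it changes all energies by a uniform factor $1+o(1)$.

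It follows that $\{u^n\circ\Phi_n\}$ is a minimizing sequence in $\Cyl^h_\ell$. By Lemma~\ref{compact}, a subsequence converges strongly to a minimizer. Since $\Phi_n$ is the identity for $r<\sigma/2$, Propositions~\ref{closedsmooth} and~\ref{closedsing} apply with $R=\sigma/2$. Hence $T$ and $S$ are closed.

These sets cover $[\ell_0,\infty)$, we have $\ell_0\notin T$, and $S$ is bounded by (ii). Set $\ell_1:=\min T>\ell_0$ and $\ell_2:=\max S$. Then $[\ell_0,\ell_1)\subset S\setminus T$ and $(\ell_2,\infty)\subset T\setminus S$. By closedness, both $\ell_1$ and $\ell_2$ belong to $T\cap S$, and in particular $\ell_1\leq\ell_2$.
\end{proof}

\end{document}
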